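\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\ce}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{g^o}
\newcommand{\f}{\overline{f}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\e}{\varepsilon}
\newcommand{\ID}{I\!\cdot\!D}
\newcommand{\aL}{\widetilde{\Delta}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\no}[1]{\,{:}#1{:}\,}

\begin{document}

\title[Boundary asymptotics by variation of the weight]
{Boundary asymptotics\\ for conformally compact manifolds\\
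by variation of the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover and Waldron solved the degenerate Laplace equation $\ID f=0$ to all
orders along the boundary of a conformally compact manifold. Their
explicit solution operators apply in every signature and to tractor fields
of every weight. We give a short proof of their theorem. At generic weights
it reduces to a telescoping sum. At the remaining weights their logarithmic
solution operator, including its Weyl ordered term, is the derivative with
respect to the weight of a difference of two generic solutions, and it
inherits its properties from these. The same calculus recovers their
holographic formul\ae\ for the GJMS operators and the Q-curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a smooth manifold of dimension $d=n+1\geq3$ with boundary
$\Sigma$. A metric $\g$ on its interior, of any signature, is conformally
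compact when $r^2\g$ is a smooth metric on all of $M$ for some defining
function $r$ of $\Sigma$. We suppose throughout that $dr$ is nowhere null
along $\Sigma$. All our considerations are local along the boundary.

Such metrics link the conformal geometry of $\Sigma$ to analysis in the
interior. For Poincar\'e metrics in the sense of Fefferman and
Graham~\cite{FG}, Graham and Zworski~\cite{GZ} recovered the GJMS
operators~\cite{GJMS} and Branson's Q-curvature from the boundary
expansions of solutions to
\[
\big(\Delta_{\g}+s(n-s)\big)u=0 .
\]
Gover and Waldron~\cite{GW} placed this equation in a conformally invariant
family $\ID f=0$, defined for weighted tractor fields on any conformally
compact manifold. Their main result solves it formally to all orders, at
every weight, by explicit series in the scale $x$ and the operator
$y=-\frac1{I^2}\ID$. These series act on an arbitrary extension of the
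boundary data, and the result is independent of the extension. See
\cite[Proposition 5.11 and Theorem 5.18]{GW}; we use the numbering of the
arXiv version. Gover, Latini and Waldron~\cite{GLW} later treated
differential forms. They also gave a product form of the generic solution
operator and noted that it is an extremal projector for $\mathfrak{sl}(2)$.

The hard case of the theorem concerns the weights at which logarithms
occur. The argument of~\cite{GW} computes $[y,\log x]$ on the ambient
space, and reduces a logarithmic ansatz to an inhomogeneous Bessel
equation. The resulting operator depends on the extension of the data. It
is therefore corrected by a Weyl ordered term involving a second scale
$\tau$. A further commutator identity and a second calculation then show
that the correction works.

Our purpose is to replace all these steps by one differentiation. We
multiply the Dirichlet data by $\tau^\e$, which moves it to a generic
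weight. We then subtract a solution of the second kind so that the
difference vanishes at $\e=0$, and take the term of first order in $\e$.

This device is not new. It is Hankel's construction of Bessel functions of
the second kind~\cite[\S3.5]{Watson}. Graham and Zworski use it for a model
equation in~\cite[\S2]{GZ}. In~\cite[\S3]{GZ} they make the corresponding
subtraction for scalar eigenfunctions of an asymptotically hyperbolic
Riemannian metric, working in normal coordinates with recursively defined
coefficients. That is the closest antecedent of our argument. What we add
is that, applied to the operator series of~\cite{GW}, the device yields
exactly the corrected logarithmic operator, in full generality, and proves
its properties at the same time. The Weyl ordering comes from the Leibniz
rule.

The article is arranged as follows.
\begin{itemize}
\item Section~\ref{setting} fixes notation. The one fact quoted there, the
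conformal invariance of $\ID$ and $I^2$, is the only external input to the
main theorem.
\item Section~\ref{calculus} derives the single commutation rule that we
need, by calculating in the interior scale.
\item Section~\ref{extension} proves the theorem of Gover and Waldron, as
Proposition~\ref{generic} and Theorem~\ref{main}.
\item Section~\ref{holography} applies the calculus to their holographic
formul\ae. It also shows that their assertion that the odd tangential
operators vanish needs a restriction when $n$ is odd. The main theorem is
independent of this section.
\end{itemize}

\section{Densities, tractors and the degenerate Laplacian}\label{setting}

\subsection{Weighted fields}
Let $c$ be the conformal class of $r^2\g$ and $\cG\to M$ the ray bundle of
metrics in $c$. Let $\ce^\Phi$ be a tractor bundle with its tractor
connection. A section of $\ce^\Phi[w]$, for $w\in\mathbb C$, is a section
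of the pullback of $\ce^\Phi$ to $\cG$ that is homogeneous of degree $w$
under $g\mapsto t^2g$. We write $\w$ for the Euler operator of this action
and call
\[
\lambda:=n+2w
\]
the \emph{index} of the section. In the notation of~\cite{GW},
$\lambda=h_0-1$.

A \emph{true scale} is a positive density $\tau$ of weight $1$. It is a
fibre coordinate on $\cG$, and the equation $\tau=1$ picks out a metric
$g^\tau\in c$. The metric $\g$ corresponds in this way to a density
$\sigma$ of weight $1$ that is positive in the interior and vanishes simply
on $\Sigma$. Given $\tau$, we take $r=\sigma/\tau$.

\subsection{The operator $\ID$}
Let $\nabla$ be the Levi-Civita connection of $g^\tau$ coupled to the
tractor connection. Using $g^\tau$, put $\Delta=\nabla^a\nabla_a$,
$J=\Sc/(2n)$ and $\kappa=-\frac1d(\Delta r+Jr)$. For $\varphi$ of weight
zero set
\begin{equation}\label{ID}
\begin{split}
\ID\,(\tau^w\varphi)&=\tau^{w-1}\Big[(d+2w-2)\big((\nabla^ar)\nabla_a
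 +w\kappa\big)-r(\Delta+wJ)\Big]\varphi,\\
I^2&=(\nabla^ar)\nabla_ar+2r\kappa .
\end{split}
\end{equation}
These are the contractions of the scale tractor $I=\frac1dD\sigma$ with the
Thomas operator $D$ and with itself, and they are independent of
$\tau$~\cite{BEG}. Since $dr$ is not null along $\Sigma$, we may shrink $M$
so that $I^2$ is nowhere zero. Following~\cite{GW}, put
\[
x:=\sigma,\qquad y:=-\frac1{I^2}\,\ID .
\]
Then $x$ raises the index by $2$ and $y$ lowers it by $2$. In a product of
operators, each factor acts on everything to its right.

Formula~\eqref{ID} is polynomial in $w$. Replacing $w$ by
$\w=\tau\partial_\tau$ makes $y$ a single differential operator on $\cG$.
This defines its action on expressions containing $\log\tau$ or $\log x$,
as in~\cite{GW}. Since $[\w,\log\tau]=1$, we have
\begin{equation}\label{logcomm}
[y^m,\log\tau]\,f\in\Gamma\ce^\Phi[w-m]
\quad\text{for all } f\in\Gamma\ce^\Phi[w].
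\end{equation}

\subsection{Formal series}
We use series $\sum_{j\geq0}x^{\alpha+j}f_j$ of weight $w$, where
$\alpha\in\mathbb C$ and each $f_j\in\Gamma\ce^\Phi[w-\alpha-j]$ is smooth
up to $\Sigma$. Two series are identified if they agree to all orders along
$\Sigma$. A series with $\alpha=0$ is \emph{formally smooth}, and
$O(x^\alpha)$ denotes $x^\alpha$ times something smooth or formally smooth.
The operator $y$ acts term by term on such series and on their products
with logarithms. A \emph{solution} is a finite sum of these that $y$
annihilates to all orders.

\section{A calculus for powers of the scale}\label{calculus}

\subsection{The commutation rule}
The following rule is due to Gover and Waldron~\cite[\S3]{GW}. Deducing
such relations from the interior Laplacian is the approach of Juhl and
{\O}rsted~\cite{JO2}.

\begin{lemma}\label{rule}
Let $\alpha\in\mathbb C$ and suppose that $x^\alpha u$ has index $\lambda$.
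Then
\begin{equation}\label{key}
y\,x^\alpha u=x^\alpha\,yu+\alpha(\alpha-\lambda)\,x^{\alpha-1}u .
\end{equation}
\end{lemma}

\begin{proof}
In the interior we may take $\tau=\sigma$ in~\eqref{ID}. Then $r=1$,
$J=-d\kappa$ and $I^2=2\kappa$, so
\begin{equation}\label{interior}
y\,x^w\varphi=x^{w-1}\Big(\frac1{I^2}\Delta_{\g}-w(n+w)\Big)\varphi .
\end{equation}
Write $u=x^{w-\alpha}\varphi$, where $\lambda=n+2w$. The claim becomes
$(w-\alpha)(n+w-\alpha)-w(n+w)=\alpha(\alpha-\lambda)$.
\end{proof}

Reading off the leading term in~\eqref{key} gives our uniqueness principle.

\begin{corollary}\label{indicial}
Let $u=O(x^\alpha)$ have index $\lambda$ and satisfy $yu=O(x^\alpha)$. If
$\alpha\notin\{0,\lambda\}$, then $u=O(x^{\alpha+1})$.
\end{corollary}

\subsection{A telescoping sum}
For $f$ of index $\lambda\notin\{1,\dots,N\}$ put
\[
K_Nf:=\sum_{j=0}^Na_j(\lambda)\,x^jy^jf,\qquad
a_j(\lambda):=\prod_{i=1}^j\frac1{i(\lambda-i)} .
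\]
By~\eqref{key}, $y$ maps the term with $j\geq1$ to
$a_jx^jy^{j+1}f-a_{j-1}x^{j-1}y^jf$. Hence
\begin{equation}\label{telescope}
yK_Nf=a_N(\lambda)\,x^Ny^{N+1}f .
\end{equation}
When $\lambda\notin\Z_{\geq1}$ we write $Kf$ for the infinite series. This
is the normal ordered Bessel operator of~\cite{GW}. Its coefficients are
always evaluated at the index of the section on which it acts.

\subsection{Tangential operators}
At a positive integer index the sum stops, and its remainder is the
obstruction to a smooth solution.

\begin{proposition}\label{obstruction}
Let $f$ have index $k\in\Z_{\geq1}$. There is a section $u=f+O(x)$ with
$yu=O(x^{k-1})$, and every such $u$ satisfies
\begin{equation}\label{obs}
yu=\frac{x^{k-1}y^kf}{((k-1)!)^2}+O(x^k).
\end{equation}
In particular $P_kf:=(y^kf)|_\Sigma$ depends only on $f|_\Sigma$.
\end{proposition}

\begin{proof}
By~\eqref{telescope}, $u_0=K_{k-1}f$ satisfies~\eqref{obs}. For any other
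$u$, Corollary~\ref{indicial} with $\alpha=1,\dots,k-1$ gives
$u-u_0=O(x^k)$. Then~\eqref{key} with $\alpha=k$ gives $y(u-u_0)=O(x^k)$.
Finally, the conditions on $u$ involve only $f|_\Sigma$.
\end{proof}

\section{The extension problems}\label{extension}

\subsection{Solutions of the first and second kinds}

\begin{problem}\label{powerproblem}
Given $\lambda,\alpha\in\mathbb C$ and non-zero boundary data
$f_0|_\Sigma$, find a solution $x^\alpha(f_0+xf_1+\cdots)$ of index
$\lambda$.
\end{problem}

\begin{proposition}\label{generic}
Problem~\ref{powerproblem} can be solved only if $\alpha=0$ or
$\alpha=\lambda$.
\begin{enumerate}
\item If $\lambda\notin\Z_{\geq1}$ and $f$ has index $\lambda$, then $Kf$
is the unique solution of the form $f+O(x)$. It depends only on
$f|_\Sigma$.
\item If $\lambda\notin\Z_{\leq-1}$ and $\f$ has index $-\lambda$, then
$x^\lambda K\f$ is the unique solution of the form $x^\lambda(\f+O(x))$.
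It depends only on $\f|_\Sigma$.
\end{enumerate}
If $\lambda\notin\Z$, every solution of index $\lambda$ without logarithms
has the form $Kf+x^\lambda K\f$.
\end{proposition}

\begin{proof}
The first claim is Corollary~\ref{indicial}. In (1), $yKf=0$
by~\eqref{telescope}. The difference of two solutions with the same
boundary value vanishes by Corollary~\ref{indicial} with
$\alpha=1,2,\dots$. Taking $\alpha=\lambda$ in~\eqref{key} gives
\begin{equation}\label{duality}
y\,x^\lambda u=x^\lambda\,yu\qquad\text{for $u$ of index $-\lambda$},
\end{equation}
which reduces (2) to (1). For the last claim, group the terms of a solution
by their exponents modulo $\Z$. The operator $y$ respects this grouping.
Each non-zero group therefore solves Problem~\ref{powerproblem}, and is
given by (1) or~(2).
\end{proof}

\subsection{Logarithmic solutions}
The integer indices remain. By~\eqref{duality}, multiplication by $x^{-k}$
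identifies the solutions of index $k$ with those of index $-k$, so we take
$k\geq0$.

\begin{problem}\label{logproblem}
Let $f$ have index $k\in\Z_{\geq0}$ and let $\tau$ be a true scale. Find a
solution
\[
F+x^k(\log x-\log\tau)\,G
\]
of index $k$, with $F$ and $G$ formally smooth. For $k\geq1$ we require
$F|_\Sigma=f|_\Sigma$. For $k=0$ we require $G|_\Sigma=f|_\Sigma$ and
$F|_\Sigma=0$.
\end{problem}

To state the answer, put
\[
b_j:=a_j(-k)=\frac{(-1)^j\,k!}{j!\,(k+j)!},\qquad
c_j:=\sum_{i=1}^j\Big(\frac1i+\frac1{k+i}\Big),
\]
and define
\begin{equation}\label{Y}
\begin{split}
Y:={}&\sum_{j=0}^{k-1}\frac{k!\,(k-1-j)!}{j!}\,x^jy^j\\
&+\sum_{j=0}^\infty b_j\,x^{k+j}\Big[(c_j-\log x)\,y^{k+j}
 +\tfrac12\,y^j\big(y^k\log\tau+\log\tau\;y^k\big)\Big].
\end{split}
\end{equation}

\begin{theorem}\label{main}
Problem~\ref{logproblem} is solved to all orders by
\[
\cO f:=\frac{Yf}{k!\,(k-1)!}\quad\text{if }k\geq1,\qquad\qquad
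\overline{\cO}f:=-Yf\quad\text{if }k=0 .
\]
In both cases the solution depends only on $f|_\Sigma$ and $\tau|_\Sigma$.
\end{theorem}

\begin{proof}
For real $\e$ with $0<|\e|<\frac12$, put $\lambda=k+2\e\notin\Z$. Then
$\tau^\e f$ has index $\lambda$ and $\tau^{-\e}y^kf$ has index $-\lambda$.
Set
\[
U_\e:=\frac{K(\tau^\e f)}{a_k(\lambda)},\qquad
V_\e:=K(\tau^{-\e}y^kf),\qquad Z_\e:=U_\e-x^\lambda V_\e .
\]
By Proposition~\ref{generic}, $yU_\e=0$ and $yV_\e=0$. Both $U_\e$ and
$V_\e$ are determined by $f|_\Sigma$ and $\tau|_\Sigma$; for $V_\e$ with
$k\geq1$ this also uses Proposition~\ref{obstruction}. Written out,
\[
Z_\e=\sum_{j=0}^{k-1}\frac{a_j(\lambda)}{a_k(\lambda)}\,x^jy^j\tau^\e f
+\sum_{j=0}^\infty x^{k+j}\Big[\frac{a_{k+j}(\lambda)}{a_k(\lambda)}\,
 y^{k+j}\tau^\e-a_j(-\lambda)\,x^{2\e}y^j\tau^{-\e}y^k\Big]f .
\]
All three kinds of coefficient are regular at $\e=0$:
\begin{align*}
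\frac{a_j(\lambda)}{a_k(\lambda)}&=\prod_{i=j+1}^k i\,(k-i+2\e)
 =2\e\,\frac{k!\,(k-1-j)!}{j!}+O(\e^2)\qquad(j<k),\\
\frac{a_{k+j}(\lambda)}{a_k(\lambda)}&=\prod_{i=1}^j\frac{-1}{(k+i)(i-2\e)}
 =b_j\Big(1+2\e\sum_{i=1}^j\frac1i\Big)+O(\e^2),\\
a_j(-\lambda)&=\prod_{i=1}^j\frac{-1}{i\,(k+i+2\e)}
 =b_j\Big(1-2\e\sum_{i=1}^j\frac1{k+i}\Big)+O(\e^2).
\end{align*}
Also $\tau^{\pm\e}=1\pm\e\log\tau+O(\e^2)$ and
$x^{2\e}=1+2\e\log x+O(\e^2)$. So, term by term,
\begin{equation}\label{derivative}
Z_\e=2\e\,Yf+O(\e^2).
\end{equation}

In any fixed true scale, each Taylor coefficient along $\Sigma$ of $U_\e$,
$V_\e$, $yU_\e$ or $yV_\e$ involves finitely many terms, and so is smooth
in $\e$ across $0$. We may therefore differentiate the identity
$yZ_\e=yU_\e-x^\lambda yV_\e=0$ at $\e=0$. As $y$ does not involve $\e$,
this gives $yYf=0$. For the same reason $Yf$, like $U_\e$ and $V_\e$, is
determined by $f|_\Sigma$ and $\tau|_\Sigma$.

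Finally, move $\log\tau$ to the left in~\eqref{Y}. By~\eqref{logcomm} we
obtain
\[
Yf=F-x^k(\log x-\log\tau)\,K(y^kf),
\]
with $F$ formally smooth of index $k$. If $k\geq1$, the first sum
in~\eqref{Y} gives $F|_\Sigma=k!\,(k-1)!\,f|_\Sigma$. If $k=0$, that sum is
empty and the $j=0$ term of $Yf$ is $-(\log x-\log\tau)f$, so
$F|_\Sigma=0$. These are the required boundary conditions.
\end{proof}

\begin{remark}
These are exactly the operators of~\cite[Theorem 5.18]{GW}. With the normal
ordering $\no{z^j}=x^jy^j$, the operator given there for $k\geq1$ is
\[
K_{k-1}-\frac{\no{z^{k+1}B(z)}+x^k\log x\no{\overline K(z)}y^k
 -\frac12x^k\no{\overline K(z)}(y^k\log\tau+\log\tau\;y^k)}{k!\,(k-1)!},
\]
and for $k=0$ it is the numerator of this fraction. Here
$\overline K(z)=\sum b_jz^j$. The series $zB(z)=\sum\beta_jz^j$ is defined
there by a differential equation equivalent to
\[
\beta_0=0,\qquad j(j+k)\beta_j+\beta_{j-1}=-(2j+k)\,b_j\quad(j\geq1).
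\]
Since $b_{j-1}=-j(j+k)b_j$ and $j(j+k)(c_j-c_{j-1})=2j+k$, the solution is
$\beta_j=-b_jc_j$. Also $a_j(k)=(k-1-j)!/(j!\,(k-1)!)$ for $j<k$. So the
two formul\ae\ agree term by term. The normalisation written $f_{h_0-1}=0$
in~\cite{GW} appears here as $c_0=0$.
\end{remark}

\begin{remark}
The two halves of the Weyl ordered term have different origins. The
product $y^k\log\tau$ comes from changing the weight of the Dirichlet data
$f$. The product $\log\tau\;y^k$ comes from changing the weight of the data
$y^kf$ for the solution of the second kind.
\end{remark}

\section{The ambient metric and holographic formul\ae}\label{holography}

We now suppose that $\g$ is Einstein, normalised so that $I^2=\pm1$, and we
consider scalar densities. In~\cite[Theorems 4.5 and 4.7]{GW} the operators
$P_k$ are identified by extending $I$ to a parallel field on the ambient
space of $M$. Another proof for the GJMS operators is given in~\cite{JO1},
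within the theory of residue families. We use only the ambient space of
$\Sigma$, viewed as a cone as in~\cite[\S4]{GZ} and~\cite[\S2.3]{FH}. The
comparison of an obstruction with a power of the ambient Laplacian goes
back to~\cite{GJMS}.

\subsection{The ambient metric of the boundary}
Let $I^2=1$, so that $\Ric(\g)=-n\g$, and let $\mu$ be a true scale on
$\Sigma$. We quote two facts from~\cite[Chapter 4]{FG}, valid in any
signature. First, $\mu$ extends near $\Sigma$ to a true scale $\tau$ such
that
\[
\g=r^{-2}(dr^2+\gamma_r)
\]
on a collar, where $\gamma_r$ is a family of metrics on $\Sigma$. Second,
$\Sigma$ has an ambient metric
\[
\widetilde g=2\rho\,d\tau^2+2\tau\,d\tau\,d\rho+\tau^2g_\rho
\]
for which the even family $\gamma'_r:=g_{-r^2/2}$ satisfies
\begin{equation}\label{FGexp}
\gamma_r-\gamma'_r=
\begin{cases}
O(r^\infty),& n\text{ even},\\
r^nT+O(r^{n+1})\ \text{ with }\operatorname{tr}_{\gamma_0}T=0,
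 & n\text{ odd}.
\end{cases}
\end{equation}

Write $\aL$ for the Laplacian of $\widetilde g$. For even $k\leq n$ the
GJMS operator is defined by $\cP_kf=\aL^{k/2}u|_{\rho=0}$, where $u$ is any
smooth homogeneous extension of the density $f$ of weight
$(k-n)/2$~\cite{GJMS}. For even $n$, put $Q=\aL^{n/2}\log t\,|_{\rho=0}$,
where $t$ is any smooth positive extension of $\mu$ that is homogeneous of
degree $1$. By~\cite[\S2.2]{FH} this is Branson's Q-curvature of $\gamma_0$
(the Gauss curvature if $n=2$). We follow the sign convention of~\cite{GW},
which differs from that of~\cite{FH} by $(-1)^{n/2+1}$.

\subsection{The GJMS operators and Q-curvature}
Let $\widetilde\mu$ be any true scale on $M$ extending $\mu$. Since $y1=0$,
\eqref{logcomm} shows that $y\log\widetilde\mu$ is a density of weight
$-1$. The proof of~\eqref{telescope} applies~\eqref{key} only to the
sections $y^jf$ with $j\geq1$. Hence Proposition~\ref{obstruction} and its
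proof hold also for $f=\log\widetilde\mu$, with $k=n$.

\begin{theorem}\label{holo}
Suppose that $\g$ is Einstein with $I^2=\pm1$.
\begin{enumerate}
\item If $k$ is odd, and either $k\leq n$ or $n$ is even, then $P_k=0$.
\item If $k\leq n$ is even, then $P_k=(I^2)^{k/2}((k-1)!!)^2\,\cP_k$.
\item If $n$ is even, then
$(y^n\log\widetilde\mu)|_\Sigma=(I^2)^{n/2}((n-1)!!)^2\,Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $c$ by $-c$ leaves $y$ unchanged and reverses the signs of $I^2$
and $\aL$. So we may assume $I^2=1$. With $\rho=-r^2/2$ and $x=\tau r$ we
have $\widetilde g=-dx^2+x^2g'$, where $g'=r^{-2}(dr^2+\gamma'_r)$.
Therefore
\[
y':=x\aL=x^{-1}\big(\Delta_{g'}-\w(n+\w)\big).
\]
This is~\eqref{interior} with $g'$ in place of $\g$, so $y'$ also
obeys~\eqref{key}. In the coordinates $\tau$ and $r$,
\[
y=\tau^{-1}\big[r\partial_r^2+(1-n-2\w)\partial_r+H(r\partial_r-\w)
 +r\Delta_{\gamma_r}\big],\qquad H=\tfrac12\partial_r\log|\det\gamma_r|,
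\]
and likewise for $y'$ with $\gamma'_r$. Thus $y'$ reverses parity in $r$.
By~\eqref{FGexp}, the coefficients of $y-y'$ are $O(r^k)$ in all three
cases, where in (3) we put $k=n$ and $f=\log\widetilde\mu$. We may
therefore replace $yu$ by $y'u$ throughout Proposition~\ref{obstruction}.

Take $u$ as in that proposition. By parity, the even part of its Taylor
polynomial of degree $k$ in $r$ is again admissible. So we may assume that
$u$ is an even polynomial in $r$, and hence smooth in $\rho$.
By~\eqref{obs},
\[
y'u=x^{k-1}v,\qquad v|_\Sigma=\frac{P_kf}{((k-1)!)^2},
\]
with $v$ smooth of index $-k$. The left side is odd in $r$, so
$v|_\Sigma=0$ for odd $k$. This proves (1).

Let $k$ be even. For every $v$ of index $-k$, \eqref{key} gives
\[
\aL\,x^\alpha v=x^{\alpha-2}\big(\alpha(k-\alpha)v+xy'v\big).
\]
Starting from $\aL u=x^{k-2}v$, apply this with $\alpha=k-2,k-4,\dots,2$.
We obtain
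\[
\aL^{k/2}u|_{\rho=0}=((k-2)!!)^2\,v|_\Sigma=\frac{P_kf}{((k-1)!!)^2},
\]
which proves (2) and (3).
\end{proof}

\begin{remark}
In~\cite[Theorem 4.5]{GW}, part (1) is stated for all odd $k$. When $n$ is
odd, some restriction is necessary. Consider the AdS soliton~\cite{HM},
\[
\g=r^{-2}\big(W^{-1}dr^2+W\,d\theta^2+dz_1^2+\dots+dz_{n-1}^2\big),
\qquad W=1-r^n,\quad n\geq3,
\]
which satisfies $\Ric(\g)=-n\g$. Work in the scale of $r^2\g$ and put
$E=r\partial_r$. On densities of weight $1$, that is of index $n+2$,
\eqref{interior} gives
\[
xy=E(E-n-2)-r^n(E-1)^2+r^2\big(W^{-1}\partial_\theta^2+\Delta_z\big).
\]
Locally take $f=e^\theta\cos z_1$ and $u=(1-\frac{r^n}{2n})f$. Then
$xyu=r^{n+2}f+O(r^{2n})$, and $2n>n+2$. By Proposition~\ref{obstruction},
$P_{n+2}f=((n+1)!)^2f\neq0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BEG} T.~N. Bailey, M.~G. Eastwood and A.~R. Gover,
\emph{Thomas's structure bundle for conformal, projective and related
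structures}, Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{FG} C. Fefferman and C.~R. Graham, \emph{The ambient metric},
Annals of Mathematics Studies \textbf{178}, Princeton University Press,
2012; arXiv:0710.0919.

\bibitem{FH} C. Fefferman and K. Hirachi, \emph{Ambient metric construction
of $Q$-curvature in conformal and CR geometries}, Math. Res. Lett.
\textbf{10} (2003), 819--831; arXiv:math/0303184.

\bibitem{GLW} A.~R. Gover, E. Latini and A. Waldron,
\emph{Poincar\'e--Einstein holography for forms via conformal geometry in
the bulk}, Mem. Amer. Math. Soc. \textbf{235} (2015); arXiv:1205.3489.

\bibitem{GW} A.~R. Gover and A. Waldron, \emph{Boundary calculus for
conformally compact manifolds}, Indiana Univ. Math. J. \textbf{63} (2014),
119--163; arXiv:1104.2991.

\bibitem{GJMS} C.~R. Graham, R. Jenne, L.~J. Mason and G.~A.~J. Sparling,
\emph{Conformally invariant powers of the Laplacian, I: Existence},
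J. London Math. Soc. \textbf{46} (1992), 557--565.

\bibitem{GZ} C.~R. Graham and M. Zworski, \emph{Scattering matrix in
conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118;
arXiv:math/0109089.

\bibitem{HM} G.~T. Horowitz and R.~C. Myers, \emph{The AdS/CFT
correspondence and a new positive energy conjecture for general
relativity}, Phys. Rev. D \textbf{59} (1998), 026005.

\bibitem{JO1} A. Juhl and B. {\O}rsted, with contributions by M. Fischmann,
\emph{Shift operators, residue families and degenerate Laplacians},
arXiv:1806.02556.

\bibitem{JO2} A. Juhl and B. {\O}rsted, \emph{Residue families, singular
Yamabe problems and extrinsic conformal Laplacians}, arXiv:2101.09027.

\bibitem{Watson} G.~N. Watson, \emph{A treatise on the theory of Bessel
functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
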